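\documentclass[conference,onecolumn,10pt]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathrm{E}}
\newcommand{\bfX}{\mathbf{X}}
\newcommand{\bfY}{\mathbf{Y}}
\newcommand{\bfN}{\mathbf{N}}
\newcommand{\bfS}{\mathbf{S}}
\newcommand{\bfT}{\mathbf{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}

\title{Secure Degrees of Freedom of Blind Cooperative Jamming: A Short Proof without Diophantine Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Gaussian wiretap channel with $M$ helpers when the transmitters have no channel state information (CSI) about the eavesdropper. Xie and Ulukus showed that its secure degrees of freedom (d.o.f.) equal $\frac{M}{M+1}$ for almost all channel gains. Their proof uses real interference alignment, and applies the Khintchine-Groshev theorem at both receivers. We give a short proof that uses neither. The message is carried by one integer placed below the jamming lattice, so the legitimate receiver removes the jamming by a modulo operation. The leakage is bounded by Jensen's inequality and one Gaussian integral over the unknown gains. The resulting rate is within $O(\log\log P)$ of the secrecy capacity at power $P$.
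\end{abstract}

\section{Introduction}

The study of secrecy over noisy channels goes back to Wyner \cite{wyner} and to Csisz\'ar and K\"orner \cite{ck}. In the scalar Gaussian wiretap channel, the secrecy capacity stays bounded as the power grows \cite{gaussian}. Independent helpers can raise the secrecy rate by cooperative jamming \cite{tekin}, and structured jamming makes it grow logarithmically with the power \cite{he}. With $M$ helpers and all gains known, Xie and Ulukus found the secure d.o.f.\ to be $\frac{M}{M+1}$ for almost all gains \cite{onehop}. In \cite{blind}, drawing on \cite{khisti}, they reached the same value with no eavesdropper CSI. The latter theorem is the subject of this paper.

The scheme of \cite{blind} is based on real interference alignment \cite{ria}. It splits the message into $M$ streams with rationally independent coefficients, and adds $M+1$ jamming streams. The analysis solves two decoding problems: the legitimate receiver must recover the message streams, and the eavesdropper, given those streams, must recover the jamming streams. Each problem is treated with the Khintchine-Groshev theorem, a minimum distance bound, an error probability bound and Fano's inequality, with a slack parameter $\delta$ that is sent to zero at the end. The later accounts \cite{survey,mukherjee} follow the same route for fixed gains, and we know of no simpler proof. The linear scheme of \cite{mukherjee} needs time-varying gains.

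Our proof avoids both decoding problems. We keep two features of \cite{blind}: the legitimate transmitter also jams, and all jamming signals reach the legitimate receiver on one lattice. A blind transmitter cannot align its message with anything at the eavesdropper, so we do not split the message. We place it between consecutive lattice points, which settles the legitimate receiver in one line, for \emph{all} nonzero gains. At the eavesdropper, we only need the received jamming to have large entropy. This follows if its density has a small $L^2$ norm, and the mean square of that norm over Gaussian gains can be written down exactly.

The individual ingredients have precedents. Separation by signal level was used for a single helper and known gains in \cite{he,fritschek}. Bounding the entropy of a Gaussian mixture by Jensen's inequality is standard; see, e.g., \cite{dytso}. Our averaging step is a finite-resolution form of Kaufman's proof of Marstrand's projection theorem \cite{kaufman}; see also \cite{mattila}. Fractal methods were brought to d.o.f.\ problems in \cite{wu,stotz}. Davoodi and Jafar \cite{ais} average the number of colliding signals over unknown gains in order to prove converses. Our contribution is to combine these ideas into a short proof of the theorem of \cite{blind}.

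Section~\ref{sec:scheme} replaces the whole argument of \cite{blind}. The appendices supply two steps for which \cite{blind} relies on earlier work, namely the wiretap code and the converse.

\section{System Model and Definitions}

The legitimate receiver and the eavesdropper observe, respectively,
\begin{equation}
Y_1=\sum_{j=1}^{M+1}h_jX_j+N_1,\qquad Y_2=\sum_{j=1}^{M+1}g_jX_j+N_2 .
\end{equation}
Here $X_1$ is the input of the legitimate transmitter, $X_2,\ldots,X_{M+1}$ are those of the helpers, and $N_1,N_2$ are independent standard Gaussian noises, i.i.d.\ over time. Each input has average power at most $P$. As in \cite{blind}, $M\ge1$, and the gains are real, nonzero and constant in time. We write
\begin{equation}
\beta=(\beta_1,\ldots,\beta_{M+1}),\qquad \beta_j=g_j/h_j .
\end{equation}
Boldface denotes blocks of $n$ channel uses, and logarithms are natural. The Euclidean and $\ell^1$ norms are $\|\cdot\|$ and $\|\cdot\|_1$, and $\varphi_v$ is the centered Gaussian density of variance $v$.

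A message $W$, uniform on $\cW$, is stochastically encoded into $\bfX_1$. The helper inputs are independent of each other and of $(W,\bfX_1)$. A rate $R$ is achievable if, for every $\epsilon>0$, some code with $\frac1n\log|\cW|\ge R$ and some estimate $\hat W(\bfY_1)$ satisfy
\begin{equation}
\Pr[\hat W\ne W]\le\epsilon,\qquad \tfrac1n I(W;\bfY_2)\le\epsilon .
\label{eq:def}
\end{equation}
The secrecy capacity $C_s$ is the supremum of these rates, and the secure d.o.f.\ is $D_s=\lim_{P\to\infty}C_s/(\frac12\log P)$.

The legitimate parties know the $h_j$ but not the $g_j$. In \cite{blind}, this is expressed by choosing signals that do not involve the $g_j$, and then applying the wiretap coding theorem. We do the same in Section~\ref{sec:scheme}. Appendix~\ref{app:code} shows that the codebook too can be chosen without the $g_j$. Some gains must be excluded from any such result, since $C_s=0$ if $g_j=h_j$ for all $j$.

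\section{Achievable Scheme with no Eavesdropper CSI}
\label{sec:scheme}

\begin{theorem}
Fix any nonzero $h_1,\ldots,h_{M+1}$. For Lebesgue almost every $(g_1,\ldots,g_{M+1})$, the secure d.o.f.\ with no eavesdropper CSI is $\frac{M}{M+1}$. More precisely, for all $P$ above a threshold that depends on the gains,
\begin{equation}
\frac{M}{M+1}\Big(\frac12\log P\Big)-2\log\log P-c\;\le\; C_s\;\le\;\frac{M}{M+1}\Big(\frac12\log P\Big)+c' ,
\label{eq:main}
\end{equation}
where $c$ depends only on $M$ and the $h_j$, and $c'$ does not depend on $P$.
\end{theorem}

The upper bound holds even with full CSI. It is due to \cite{onehop}, and is rederived in Appendix~\ref{app:converse}. We now prove the lower bound. The transmitters will not need the bound on $\sum_j g_j^2$ that is assumed known in \cite{blind}.

For an integer $m\ge1$, put
\begin{equation}
Q=2^m,\qquad a=Q^M,\qquad A=aQ=Q^{M+1}.
\end{equation}
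Let $V$ be uniform on $\{0,\ldots,a-1\}$, and let $U=(U_1,\ldots,U_{M+1})$ be uniform on $\{0,\ldots,Q-1\}^{M+1}$ and independent of $V$. The symbol $V$ carries the message. Transmitter $j$ draws its jamming symbol $U_j$ privately and afresh at each channel use. The inputs are
\begin{equation}
X_1=\frac{V+aU_1}{h_1},\qquad X_j=\frac{aU_j}{h_j},\quad j=2,\ldots,M+1 .
\end{equation}
Since $|h_jX_j|<A$ for every $j$, the power constraints are met if $m$ is the largest integer with $A\le\sqrt P\min_j|h_j|$. With this choice,
\begin{equation}
\log a=\frac{M}{M+1}\Big(\frac12\log P\Big)+O(1),\qquad \log m=\log\log P+O(1),
\label{eq:scale}
\end{equation}
where the constants depend only on $M$ and the $h_j$. The outputs become
\begin{equation}
Y_1=V+a\sum_{j=1}^{M+1}U_j+N_1,\qquad Y_2=\beta_1V+Z,\quad\text{where } Z=a\,\beta\cdot U+N_2 .
\end{equation}

The reason for these sizes is simple. The eavesdropper's signal lies in an interval whose length is of order $A$, the noise has unit size, and $U$ takes $A$ values. If the points $a\,\beta\cdot U$ do not cluster, the jamming alone fills the interval, and a shift by $\beta_1V$ reveals little.

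The channel from $V$ to $(Y_1,Y_2)$ is memoryless. By the wiretap coding theorem \cite{ck}, every rate below
\begin{equation}
I(V;Y_1)-I(V;Y_2)
\label{eq:ck}
\end{equation}
is achievable on such a channel.

We begin with the first term. Since $V\equiv\lfloor Y_1\rfloor-\lfloor N_1\rfloor \pmod a$, the pair $(Y_1,\lfloor N_1\rfloor)$ determines $V$. Hence
\begin{equation}
I(V;Y_1)\ge\log a-c_0,\qquad\text{where } c_0=H(\lfloor N_1\rfloor)<\infty .
\label{eq:bob}
\end{equation}

We turn to the second term. Let $f$ be the density of $Z$, and define
\begin{equation}
J_m(\beta)=A\int f(z)^2\,dz .
\end{equation}
Since $\E[Y_2^2]\le 1+A^2\|\beta\|_1^2\le A^2(1+\|\beta\|_1)^2$, we have $h(Y_2)\le\log[A(1+\|\beta\|_1)]+\frac12\log2\pi e$. By Jensen's inequality, $h(Y_2|V)=-\E\log f(Z)\ge-\log\int f^2$. Subtracting,
\begin{equation}
I(V;Y_2)\le\log\big[(1+\|\beta\|_1)J_m(\beta)\big]+\tfrac12\log2\pi e .
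\label{eq:eve}
\end{equation}
To control $J_m$, we average it over $\beta$. The Gaussian weight below is only a device of the proof, and is not an assumption on the channel.

\begin{lemma}
\label{lem:avg}
If $B$ is a standard Gaussian vector in $\mathbb{R}^{M+1}$, then $\E\,J_m(B)\le3$ for every $m$.
\end{lemma}

\begin{IEEEproof}
Let $D=U-U'$, where $U'$ is an independent copy of $U$. The integral $\int f^2$ is the density at zero of the difference of two independent copies of $Z$, so
\begin{equation}
J_m(\beta)=A\,\E\,\varphi_2(a\,\beta\cdot D).
\label{eq:pairs}
\end{equation}
Given $D$, the variable $aB\cdot D$ is centered Gaussian with variance $a^2\|D\|^2$. Variances add under convolution, and $\Pr[D=0]=1/A$. Therefore
\begin{equation}
\E\,J_m(B)=\E\,\frac{A}{\sqrt{2\pi(2+a^2\|D\|^2)}}
\le\frac{1}{\sqrt{2\pi}}\left(1+\E\left[\frac{Q}{\|D\|};\,D\ne0\right]\right).
\label{eq:avg}
\end{equation}
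The event $0<\|D\|\le r$ is empty for $r<1$. For $r\ge1$ and given $U'$, it leaves at most $2r+1\le3r$ values for each of $U_1$ and $U_2$. Its probability is thus at most $(3r/Q)^2$ for every $r>0$, and
\begin{equation}
\E\left[\frac{Q}{\|D\|};\,D\ne0\right]=\int_0^\infty\Pr\big[0<\|D\|\le Q/t\big]\,dt\le\int_0^\infty\min\{1,9/t^2\}\,dt=6 .
\end{equation}
So \eqref{eq:avg} is at most $7/\sqrt{2\pi}<3$.
\end{IEEEproof}

By Lemma~\ref{lem:avg}, the nonnegative series $\sum_mJ_m(B)/m^2$ has finite mean, so its terms tend to zero almost surely. Since $B$ has a positive density, Lebesgue almost every $\beta$ belongs to
\begin{equation}
\cG_m=\big\{\beta:\ (1+\|\beta\|_1)J_m(\beta)\le m^2\big\}
\end{equation}
for all large $m$. As $g_j=h_j\beta_j$, this covers almost every $(g_1,\ldots,g_{M+1})$.

Finally, for $\beta\in\cG_m$, inserting \eqref{eq:bob} and \eqref{eq:eve} into \eqref{eq:ck} gives
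\begin{equation}
C_s\ge\log a-2\log m-c_0-\tfrac12\log2\pi e .
\end{equation}
By \eqref{eq:scale}, this is the lower bound in \eqref{eq:main}. \hfill$\blacksquare$

\section{Conclusions}

We gave a short proof that blind cooperative jamming attains $\frac{M}{M+1}$ secure d.o.f. One message stream suffices, and the only estimate that involves the arrangement of the jamming points is Lemma~\ref{lem:avg}. No rational independence, minimum distance or symbol error probability is needed. The loss of $o(\log P)$ in \cite{blind} becomes $2\log\log P+O(1)$.

The same lemma gives an outage statement of the kind studied in \cite{niesen}. At any given power, Markov's inequality shows that $J_m(\beta)\le3/\eta$ outside a set of standard Gaussian measure at most $\eta$. Outside that set, \eqref{eq:eve} bounds the leakage by a quantity that does not depend on $P$.

\appendices

\section{A Codebook that does not Depend on the Eavesdropper}
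\label{app:code}

Fix $m$ and a rate $0<R<\log a-c_0-2\log(4m)$. We construct one sequence of codes that satisfies \eqref{eq:def} for all $\beta\in\cG_m$ simultaneously. This can replace the appeal to \eqref{eq:ck}, and it yields the lower bound in \eqref{eq:main} with codes that depend only on $M$, $P$ and the $h_j$. The argument is the usual one of channel resolvability \cite{hayashi}, combined with a finite approximation of the set of channels, as for compound wiretap channels \cite{schaefer}.

Give each of $\lceil e^{nR}\rceil$ messages $L=(4m)^{2n}$ codewords, with all entries drawn independently from the law of $V$. The encoder sends one of the $L$ codewords of its message, chosen uniformly. By \eqref{eq:bob}, the total rate $R+2\log(4m)$ is below $I(V;Y_1)$. By Shannon's random coding theorem, the error probability $P_e$, averaged over codebooks, therefore tends to zero.

For a given codebook, let $p_w$ be the density of $\bfY_2$ given $W=w$. Let $q$ be the mean of $p_w$ over codebooks, which does not depend on $w$, and put
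\begin{equation}
\Delta(\beta)=\frac1{2|\cW|}\sum_w\int|p_w-q|,\qquad s(y)=\big(\E\,f(y-\beta_1V)^2\big)^{1/2}.
\end{equation}
At each point, $p_w(y_1,\ldots,y_n)$ is an average of $L$ i.i.d.\ terms with second moment $\prod_is(y_i)^2$. Bounding its mean deviation by its standard deviation and integrating gives $\E\,\Delta(\beta)\le L^{-1/2}(\int s)^n$.

Let $b=A\|\beta\|_1$. The noiseless part of $Y_2$ lies in $[-b,b]$, so $s(y)\le\varphi_1(|y|-b)$ outside this interval. Inside it we use the Cauchy-Schwarz inequality and $\int s^2=J_m(\beta)/A$. For $\beta\in\cG_m$ this gives
\begin{equation}
\int s\le1+\sqrt{2\|\beta\|_1J_m(\beta)}\le3m,\qquad\text{and hence}\qquad \E\,\Delta(\beta)\le(3/4)^n .
\end{equation}

The term $D=0$ in \eqref{eq:pairs} shows that $J_m\ge\varphi_2(0)$, so $\cG_m$ is bounded. It therefore contains a set $F_n$ of $O(n^{M+1})$ points that comes within $\ell^1$ distance $1/n$ of every point of $\cG_m$. The mean of $P_e+\sum_{\beta\in F_n}\Delta(\beta)$ tends to zero, and we fix codebooks along which this sum tends to zero.

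Both $p_w$ and $q$ are mixtures of Gaussians with identity covariance. Replacing $\beta$ by $\beta'$ keeps the mixture weights, and moves each center by at most $A\sqrt n\,\|\beta-\beta'\|_1$. Two such Gaussians with centers at distance $d$ have total variation distance at most $d/2$. Thus $|\Delta(\beta)-\Delta(\beta')|\le A\sqrt n\,\|\beta-\beta'\|_1$, and
\begin{equation}
\sup_{\cG_m}\Delta\le\max_{F_n}\Delta+A/\sqrt n\to0 .
\end{equation}

By maximal coupling for each $w$, there is a vector $\bfY'$ with density $q$, independent of $W$, such that $\Pr[\bfY'\ne\bfY_2]=\Delta(\beta)$. Let $K$ be the indicator of this event. Then
\begin{equation}
I(W;\bfY_2)\le H(K)+I(W;\bfY_2|\bfY',K)\le\log2+\Delta(\beta)\log|\cW| ,
\end{equation}
which is $o(n)$ uniformly on $\cG_m$. \hfill$\blacksquare$

\section{The Converse}
\label{app:converse}

This is a condensed form of the argument of \cite{onehop}. Consider any code that satisfies \eqref{eq:def}. For $j\ge2$, let $\bfT_j=h_j\bfX_j+\tilde\bfN_j$, where the $\tilde\bfN_j$ are new independent standard Gaussian vectors, and let $\bfT=(\bfT_2,\ldots,\bfT_{M+1})$. By independence of the inputs,
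\begin{equation}
h(\bfT_j)=h\big(\bfY_1\,\big|\,W,(\bfX_i)_{i\ne j}\big)\le h(\bfY_1|W).
\label{eq:helper}
\end{equation}

The vector $\bfS=\bfY_1-\bfY_2/\beta_1$ does not involve $\bfX_1$, so $\bfS$ and $\bfT$ are independent given the helper inputs. Using $h(\tilde\bfN_j)>0$ and \eqref{eq:helper},
\begin{equation}
I(\bfS;\bfT)\le\sum_{j\ge2}I(\bfX_j;\bfT_j)\le\sum_{j\ge2}h(\bfT_j)\le M\,h(\bfY_1|W).
\end{equation}
With $\lambda_j=1-\beta_j/\beta_1$, the vector $\bfS-\sum_{j\ge2}\lambda_j\bfT_j$ is white Gaussian noise of variance $\sigma^2=1+\beta_1^{-2}+\sum_{j\ge2}\lambda_j^2$. Hence $h(\bfS|\bfT)\le h(\bfN_1)+n\log\sigma$. Also $h(\bfY_1|\bfY_2)\le h(\bfS)$ and $h(\bfY_1|\bfY_2,W)\ge h(\bfN_1)$. Together, these give
\begin{equation}
I(W;\bfY_1)-I(W;\bfY_2)\le I(W;\bfY_1|\bfY_2)\le h(\bfS)-h(\bfN_1)\le M\,h(\bfY_1|W)+n\log\sigma .
\end{equation}
Substituting $h(\bfY_1|W)=h(\bfY_1)-I(W;\bfY_1)$, we obtain
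\begin{equation}
(M+1)\,I(W;\bfY_1)\le M\,h(\bfY_1)+n\epsilon+n\log\sigma .
\end{equation}
Fano's inequality gives $I(W;\bfY_1)\ge(1-\epsilon)nR-\log2$, and the power constraints give $h(\bfY_1)\le\frac n2\log\big[2\pi e\big(1+P(\sum_j|h_j|)^2\big)\big]$. Dividing by $n(M+1)$ and letting $\epsilon\to0$ yields the upper bound in \eqref{eq:main} for $P\ge1$. \hfill$\blacksquare$

\begin{thebibliography}{99}

\bibitem{wyner} A. D. Wyner, ``The wire-tap channel,'' \emph{Bell Syst. Tech. J.}, vol. 54, 1975.

\bibitem{ck} I. Csisz\'ar and J. K\"orner, ``Broadcast channels with confidential messages,'' \emph{IEEE Trans. Inf. Theory}, vol. 24, 1978.

\bibitem{gaussian} S. K. Leung-Yan-Cheong and M. E. Hellman, ``The Gaussian wire-tap channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 24, 1978.

\bibitem{tekin} E. Tekin and A. Yener, ``The general Gaussian multiple-access and two-way wiretap channels: Achievable rates and cooperative jamming,'' \emph{IEEE Trans. Inf. Theory}, vol. 54, 2008.

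\bibitem{he} X. He and A. Yener, ``Providing secrecy with structured codes: Tools and applications to two-user Gaussian channels,'' arXiv:0907.5388.

\bibitem{onehop} J. Xie and S. Ulukus, ``Secure degrees of freedom of one-hop wireless networks,'' arXiv:1209.5370.

\bibitem{blind} J. Xie and S. Ulukus, ``Secure degrees of freedom of the Gaussian wiretap channel with helpers and no eavesdropper CSI: Blind cooperative jamming,'' in \emph{Proc. CISS}, 2013, arXiv:1302.6570.

\bibitem{khisti} A. Khisti and D. Zhang, ``Artificial-noise alignment for secure multicast using multiple antennas,'' \emph{IEEE Commun. Lett.}, vol. 17, 2013.

\bibitem{ria} A. S. Motahari, S. Oveis-Gharan, M. A. Maddah-Ali, and A. K. Khandani, ``Real interference alignment: Exploiting the potential of single antenna systems,'' \emph{IEEE Trans. Inf. Theory}, vol. 60, 2014.

\bibitem{survey} J. Xie and S. Ulukus, ``Secure degrees of freedom of multi-user networks: One-time-pads in the air via alignment,'' arXiv:1507.02266.

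\bibitem{mukherjee} P. Mukherjee, J. Xie, and S. Ulukus, ``Secure degrees of freedom of one-hop wireless networks with no eavesdropper CSIT,'' arXiv:1506.06114.

\bibitem{fritschek} R. Fritschek and G. Wunder, ``Towards a constant-gap sum-capacity result for the Gaussian wiretap channel with a helper,'' arXiv:1601.06437.

\bibitem{dytso} A. Dytso, D. Tuninetti, and N. Devroye, ``Interference as noise: Friend or foe?'' arXiv:1506.02597.

\bibitem{kaufman} R. Kaufman, ``On Hausdorff dimension of projections,'' \emph{Mathematika}, vol. 15, 1968.

\bibitem{mattila} P. Mattila, ``Hausdorff dimension, orthogonal projections and intersections with planes,'' \emph{Ann. Acad. Sci. Fenn. Ser. A I Math.}, vol. 1, pp. 227--244, 1975.

\bibitem{wu} Y. Wu, S. Shamai, and S. Verd\'u, ``Information dimension and the degrees of freedom of the interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 61, 2015.

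\bibitem{stotz} D. Stotz and H. B\"olcskei, ``Degrees of freedom in vector interference channels,'' arXiv:1210.2259.

\bibitem{ais} A. Gholami Davoodi and S. A. Jafar, ``Aligned image sets under channel uncertainty: Settling a conjecture by Lapidoth, Shamai and Wigger on the collapse of degrees of freedom under finite precision CSIT,'' arXiv:1403.1541.

\bibitem{niesen} U. Niesen and M. A. Maddah-Ali, ``Interference alignment: From degrees-of-freedom to constant-gap capacity approximations,'' arXiv:1112.4879.

\bibitem{hayashi} M. Hayashi, ``General nonasymptotic and asymptotic formulas in channel resolvability and identification capacity and their application to the wiretap channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 52, 2006.

\bibitem{schaefer} R. F. Schaefer and S. Loyka, ``The secrecy capacity of compound Gaussian MIMO wiretap channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 61, 2015.

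\end{thebibliography}

\end{document}
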